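\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Up}{\mathcal U}
\newcommand{\Pack}{\mathcal P}
\newcommand{\Lam}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of a $23/13$ Cut-LP Guarantee\\ for Matching Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Matching Augmentation Problem (MAP), the edges of a matching are free,
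all other edges cost one, and a cheapest 2-edge-connected spanning
submultigraph is sought. Alimi and M\"omke proved that the LP-guided DFS
algorithm of Bamas, Drygala, and Svensson pays at most
$\frac{59}{33}c(x^*)-\frac{25}{33}$, where $x^*$ is an optimum of the cut LP.

We give a short proof of the stronger bound
\[
 \frac{23}{13}\,c(x^*)-\frac{10}{13}\approx1.769\,c(x^*)-0.769
\]
for the same algorithm, again with any root and any tie-breaking order. A
direct count in a laminar family replaces their rank theorem and the
minimum-cut dimension theorem behind it. One inequality per vertex replaces
their regional accounting. The analysis is self-contained.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the \emph{Matching Augmentation Problem} (MAP) is a finite
loopless multigraph $G=(V,E)$ with a matching $M\subseteq E$. Edges of $M$ cost
zero and all other edges cost one. The task is to find a 2-edge-connected
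spanning submultigraph of least cost.

Bamas, Drygala, and Svensson~\cite{BDS} round an extreme optimum $x^*$ of the
cut relaxation by growing a depth-first search tree that prefers edges of large
LP value and then augmenting this tree optimally. They showed that the cost
$\ALG$ of the result is within a factor slightly below two of the LP value
$c(x^*)$. Alimi and M\"omke~\cite[Theorem~1.1]{AM} proved the much better bound
\begin{equation}\label{eq:AM}
 \ALG\le\frac{59}{33}\,c(x^*)-\frac{25}{33}.
\end{equation}

\paragraph{Main result.}
We give a simpler proof of \eqref{eq:AM}. It also improves both constants a
little.

\begin{theorem}[main theorem]\label{thm:main}
Consider a feasible MAP instance with at least two vertices, and let $x^*$ be an
optimum of its cut relaxation. With any root and any deterministic tie-breaking
order, the algorithm of Definition~\ref{def:alg} runs in polynomial time and
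outputs a 2-edge-connected spanning submultigraph of cost
\[
 \ALG\le\frac{23}{13}\,c(x^*)-\frac{10}{13}
 <\frac{59}{33}\,c(x^*)-\frac{25}{33}.
\]
In particular, the cut relaxation of MAP has integrality gap at most
$23/13\approx1.769$.
\end{theorem}

\subsection{Proof architecture}

Write $x=x^*$ and $n=|V|$. Let $T$ be the DFS tree, let $\Up$ be the set of
support edges outside $T$, called \emph{uplinks}, and let $p$ be the number of
uplinks that the algorithm buys. A tree edge $f$ helps the analysis when it has
a large LP value and is also covered by more uplink mass than it needs. We
record this in a single number, the \emph{credit}
\[
 w_f:=\min\{x_f,\ x(\Up(f))-1\},
\]
where $\Up(f)$ is the set of uplinks covering $f$. The proof has three steps.

\paragraph{1. Credit makes the augmentation cheap.}
Cover--packing duality gives $p\le x(\Up)$ and
\[
 3p\le x(E)+x(\Up)-w(T).
\]

\paragraph{2. There are few uplinks.}
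Counting the sets in a laminar family of tight cuts gives
\[
 |\Up|\le x(E)-1.
\]

\paragraph{3. Few uplinks force much credit.}
The DFS priority rule yields an inequality at each vertex, and these
inequalities add up to
\[
 x(\Up)-w(T)\le2c(x)-n+1+\tfrac14\bigl(|\Up|-x(\Up)\bigr).
\]
A linear combination of the three steps shows that $p$ is smaller than $c(x)$ by
at least $3/13$ of the cost of $T$. This implies the theorem.

\paragraph{Simplicity and scope.}
The main change from~\cite{AM} is that the credit does not refer to a packing.
Step~3 can therefore charge all uplinks at a vertex together, without asking
which packed edge they cover. Table~\ref{tab:compare} lists what this change and
the count in Step~2 remove. We assume no lemma of~\cite{AM}. The only fact about
extreme points that we need is the textbook laminar basis lemma, and we include
its proof.

\begin{table}[t]
\centering\small
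\caption{The parts of the earlier proof and their replacements.}
\label{tab:compare}
\medskip
\begin{tabularx}{\textwidth}{@{}XX@{}}
\toprule
Alimi and M\"omke~\cite{AM} & This paper\\
\midrule
Exact slack identities, with the packing split into matching and heavy edges
(Section~4)
& One sum over the packing (Lemma~\ref{lem:packing})\\
\addlinespace
Minimum-cut dimension theorem, contraction of the integral skeleton, and a chain
of tight cuts for each bridge (Section~5)
& One count in a laminar family (Lemma~\ref{lem:support})\\
\addlinespace
Separate global budgets for self-holes, foreign holes, and gate overload, and a
deficit inequality proved by cases (Sections~6 and~7)
& One inequality per vertex, from cut constraints and AM--GM
(Lemma~\ref{lem:local})\\
\bottomrule
\end{tabularx}
\end{table}

\paragraph{Organization.}
Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:algorithm}
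sets up the algorithm. The three steps occupy
Sections~\ref{sec:packing}--\ref{sec:local} and are combined in
Section~\ref{sec:main}. Section~\ref{sec:discussion} contains closing remarks,
and Appendix~\ref{app:laminar} proves the laminar basis lemma.

\section{Related work and positioning}\label{sec:related}

\paragraph{Guarantees against the integral optimum.}
Combinatorial algorithms for MAP achieve the ratios $7/4$~\cite{CDGKN},
$5/3$~\cite{CCDZ}, and $13/8$~\cite{GHM}. These ratios are smaller than $23/13$,
but they compare with the best integral solution and so do not bound the
integrality gap.

\paragraph{Guarantees against the cut LP.}
Besides the first upper bound below two, Bamas, Drygala, and
Svensson~\cite{BDS} gave an instance with integrality gap $4/3$. The closest
work to ours is that of Alimi and M\"omke~\cite{AM}; we know of no other proof
of \eqref{eq:AM}. Hommelsheim and Kollenberg~\cite{HK} recently obtained an
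LP-relative ratio below two for 2-edge-connected spanning subgraphs with
positive costs of bounded aspect ratio. Their hypothesis excludes the free edges
of MAP.

\paragraph{Origins of the ingredients.}
The greedy cover and its packing certificate are essentially the tree carving of
Khuller and Vishkin~\cite{KV}. Playing the DFS priority against the sparsity of
an extreme point, vertex by vertex, goes back to the work of M\"omke and
Svensson~\cite{MS} on graphic TSP; see also~\cite{Mucha,BDS}.

Several ideas come from~\cite{AM}: comparing the packing with the LP solution,
sorting uplinks by the first tree edge below their top endpoint, using the cut
around a vertex together with the subtree of its mate, and measuring sparsity by
$\sum_{\ell\in\Up}(1-x_\ell)$. Lemma~\ref{lem:support} is their support-volume
bound~\cite[Lemma~5.3]{AM}, improved by one. Our proof of it uses a style of
counting that is standard in iterative rounding~\cite{Jain,LRS}. What is new
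here is this short proof, the credit $w$, and the vertex inequality of
Lemma~\ref{lem:local}.

\section{The cut LP and the LP-guided DFS algorithm}\label{sec:algorithm}

Let $n:=|V|\ge2$ and $m:=|M|$. Edges in $M$ are \emph{light} and the others are
\emph{heavy}. Parallel edges count as different edges throughout. For
$S\subseteq V$, the set of edges leaving $S$ is $\delta(S)$. For a vector $y$
and an edge set $A$, put $y(A):=\sum_{e\in A}y_e$. The cut relaxation is
\begin{equation}\label{eq:lp}
\begin{aligned}
 \min\quad&c(x):=x(E\setminus M)\\
 \text{s.t.}\quad&x(\delta(S))\ge2&&(\emptyset\ne S\subsetneq V),\\
 &0\le x_e\le1&&(e\in E).
\end{aligned}
\end{equation}
Raising the light coordinates to one changes neither feasibility nor cost, so
the face on which they all equal one contains an optimum. The ellipsoid method
with minimum-cut separation finds an optimal vertex of this face in polynomial
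time~\cite{GLS}. Such a vertex is an extreme point of \eqref{eq:lp}.

\begin{definition}[LP-guided DFS algorithm \cite{BDS,AM}]\label{def:alg}
\leavevmode
\begin{enumerate}
\item Find an optimal extreme point $x^*$ of \eqref{eq:lp} with $x^*_e=1$ for
all $e\in M$.
\item From any root $r$, run DFS on the support $\{e:x^*_e>0\}$. Among the edges
from the current vertex to unvisited vertices, take the light edge if there is
one, and otherwise a heavy edge of largest $x^*$-value. Break ties by any fixed
order. Call the resulting tree $T$.
\item Add to $T$ a smallest set of further support edges that makes it
2-edge-connected.
\end{enumerate}
\end{definition}

From now on $x:=x^*$ and $c^*:=c(x)$. For a vertex $a$, let
\[
 \eps_a:=x(\delta(\{a\})\setminus M)-1.
\]
We have $\eps_a\ge0$, because $x(\delta(\{a\}))\ge2$ and at most one light edge
meets $a$. Summing over the vertices gives
\begin{equation}\label{eq:degrees}
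 x(E)=c^*+m\ge n,
 \qquad
 \sum_{a\in V}\eps_a=2c^*-n.
\end{equation}

The cut constraints make the support connected, so $T$ is spanning. We identify
$T$ with its edge set. The search takes each light edge as soon as it reaches
the first of its two endpoints. Hence $M\subseteq T$, and $T$ costs $n-m-1$.

Let $\Up$ be the set of support edges outside $T$. All of them are heavy. As $T$
is a DFS tree, each $\ell\in\Up$ joins a vertex to one of its ancestors, the
\emph{top} of $\ell$. We call $\ell$ an \emph{uplink} and say that it
\emph{covers} the edges of the tree path between its endpoints. Let $\Up(f)$ be
the set of uplinks covering $f\in T$, and let $T_b$ be the vertex set of the
subtree rooted at $b$. If $f$ joins $b$ to its parent, then the support edges in
$\delta(T_b)$ are $f$ and the members of $\Up(f)$. Thus
\begin{equation}\label{eq:fund}
 x(\Up(f))\ge2-x_f\ge1\qquad(f\in T).
\end{equation}

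\subsection{Covers and packings}

A \emph{cover} is a set of uplinks that together cover all of $T$. The covers
are exactly the sets of uplinks whose union with $T$ is 2-edge-connected, and
$\Up$ is a cover by \eqref{eq:fund}. So the algorithm outputs a feasible
solution of cost
\begin{equation}\label{eq:alg}
 \ALG=(n-m-1)+p,
\end{equation}
where $p$ is the least size of a cover. A \emph{packing} is a set
$\Pack\subseteq T$ for which the sets $\Up(f)$, $f\in\Pack$, are pairwise
disjoint. The following fact and its greedy proof are known; see~\cite{KV}
and~\cite[Proposition~3.3]{AM}.

\begin{proposition}[greedy cover]\label{prop:greedy}
There is a packing of size $p$, and a cover of size $p$ can be found in
polynomial time.
\end{proposition}
\begin{proof}
While some tree edge is uncovered, put a deepest such edge $f$ into $\Pack$ and
buy an uplink in $\Up(f)$ whose top is closest to the root. This produces a
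cover of size $|\Pack|$.

Suppose that an uplink $\ell$ covers two edges $f,f'\in\Pack$, where $f$ was
chosen earlier. At that time $f'$ was uncovered, so $f'$ lies above $f$ on the
path of $\ell$. The uplink bought for $f$ reaches at least as high as $\ell$ and
thus covers $f'$, which contradicts the later choice of $f'$. So $\Pack$ is a
packing. Any cover needs a different uplink for each edge of $\Pack$, and hence
$p=|\Pack|$.
\end{proof}

\section{The packing inequality}\label{sec:packing}

Define the \emph{credit} of a tree edge $f$ by
\begin{equation}\label{eq:credit}
 w_f:=\min\{x_f,\ x(\Up(f))-1\}.
\end{equation}
By \eqref{eq:fund}, all credits are nonnegative.

\begin{lemma}[packing inequality]\label{lem:packing}
We have $p\le x(\Up)$ and $3p\le x(E)+x(\Up)-w(T)$.
\end{lemma}
\begin{proof}
Let $\Pack$ be a packing of size $p$, so that
$\sum_{f\in\Pack}x(\Up(f))\le x(\Up)$. Each summand is at least $1+w_f$ by
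\eqref{eq:credit} and at least $2-x_f$ by \eqref{eq:fund}. Therefore
\begin{align*}
 p&\le x(\Up)-w(\Pack),\\
 2p&\le x(\Up)+x(\Pack)=x(E)-x(T\setminus\Pack)\le x(E)-w(T\setminus\Pack).
\end{align*}
The first line gives the first claim, and the sum of the two lines gives the
second.
\end{proof}

\section{The number of uplinks}\label{sec:support}

Let $F:=\{e\in E:0<x_e<1\}$. For $A\subseteq E$, let $\chi(A)\in\{0,1\}^E$ be
its characteristic vector and $\chi_F(A)$ the restriction of this vector to $F$.
A vertex set $S$ is \emph{tight} if $x(\delta(S))=2$. A family of sets is
\emph{laminar} if any two members are disjoint or nested. The next lemma is
classical~\cite{CFN,Jain}, and Appendix~\ref{app:laminar} recalls its proof.

\begin{lemma}[laminar basis]\label{lem:laminar}
There is a laminar family $\Lam$ of $|F|$ tight subsets of $V\setminus\{r\}$
whose vectors $\chi_F(\delta(S))$, $S\in\Lam$, are linearly independent.
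\end{lemma}

\begin{lemma}[uplink count]\label{lem:support}
We have $|\Up|\le x(E)-1$.
\end{lemma}
\begin{proof}
The support has $n-1+|\Up|=x(E)+|F|-x(F)$ edges, so the claim is equivalent to
\begin{equation}\label{eq:count}
 |F|\le x(F)+n-2.
\end{equation}
This is clear if $F=\emptyset$. Otherwise take $\Lam$ from
Lemma~\ref{lem:laminar}. The \emph{children} of $S\in\Lam$ are the maximal
members of $\Lam$ properly contained in $S$. Call $S$ \emph{full} if it is the
union of its children. A member that is not full is the smallest member
containing some vertex of $V\setminus\{r\}$, so at most $n-1$ members are not
full. It remains to show that at most $x(F)-1$ members are full.

For a full set $S$ with children $S_1,\dots,S_j$, let $A_S$ be the set of edges
joining two different children. Then
\[
 2\chi(A_S)=\sum_{i=1}^j\chi(\delta(S_i))-\chi(\delta(S)).
\]
Tightness gives $x(A_S)=j-1$, and linear independence gives
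$A_S\cap F\ne\emptyset$. Since $x$ is integral outside $F$, it follows that
$x(A_S\cap F)$ is a positive integer. Fix also a maximal member $S_0$ of $\Lam$.
For the same reasons, $x(\delta(S_0)\cap F)$ is a positive integer.

These edge sets are pairwise disjoint: for an edge of $A_S$, the smallest member
containing both endpoints is $S$, and for an edge of $\delta(S_0)$ there is no
such member. Hence $x(F)$ is at least one more than the number of full sets,
which proves \eqref{eq:count}.
\end{proof}

\section{The vertex inequality}\label{sec:local}

For a vertex $a$, let $D_a$ be the set of tree edges from $a$ to its children,
let $\Up_a$ be the set of uplinks with top $a$, and put
\[
 R_a:=\sum_{\ell\in\Up_a}(1-x_\ell).
\]

\begin{lemma}[vertex inequality]\label{lem:local}
Every vertex $a$ satisfies
\[
 x(\Up_a)\le w(D_a)+\eps_a+\tfrac14R_a+\one_{\{a=r\}}.
\]
\end{lemma}
\begin{proof}
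Each uplink in $\Up_a$ covers exactly one edge of $D_a$. Borrowing terms
from~\cite{AM}, call the uplink a \emph{hole} if that edge is light and
\emph{gated} if it is heavy. Let $h$ and $C$ be the total $x$-values of the
holes and of the gated uplinks in $\Up_a$, so that $x(\Up_a)=h+C$.

Let $e$ be the light edge in $D_a$; if there is none, then $h=0$ and we set
$w_e:=0$. Let $g$ be a heavy edge in $D_a$ of largest value $\gamma:=x_g$; if
there is none, then $C=0$ and we set $\gamma:=w_g:=0$. In all cases
$w_e+w_g\le w(D_a)$. Since $g$ and the members of $\Up_a$ are distinct heavy
edges at $a$,
\begin{equation}\label{eq:deg}
 h+C+\gamma\le1+\eps_a.
\end{equation}
Put $\mu:=\min\{C,1-\gamma\}\ge0$. We show that
\begin{align}
 h&\le w_e+\eps_a+\one_{\{a=r\}},\label{eq:holes}\\
 \mu&\le w_g+\tfrac14R_a.\label{eq:gated}
\end{align}
These two bounds imply the lemma. If $\mu=C$, add them. If $\mu=1-\gamma$, then
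\eqref{eq:deg} reads $h+C\le\eps_a+\mu$, and \eqref{eq:gated} alone suffices. To
prove each bound, we check it for both terms of the minimum in
\eqref{eq:credit}.

\medskip\noindent\emph{Proof of \eqref{eq:holes}.}
We may assume that $e=ab$ exists. By \eqref{eq:deg},
\[
 h\le1+\eps_a=x_e+\eps_a.
\]
This handles the first term, and it proves \eqref{eq:holes} outright if $a=r$.
If $a\ne r$, the set $S:=\{a\}\cup T_b$ misses $r$. A support edge leaving $S$
is a member of $\Up(e)$ or a heavy edge at $a$. The holes belong to both classes
but lie inside $S$. Therefore
\[
 2\le x(\delta(S))\le\bigl(x(\Up(e))-h\bigr)+\bigl(1+\eps_a-h\bigr),
\]
and so $h\le2h\le x(\Up(e))-1+\eps_a$. This handles the second term.

\medskip\noindent\emph{Proof of \eqref{eq:gated}.}
We may assume that $g$ exists. Let $\ell\in\Up_a$ be gated, and let $g'$ be the
heavy edge of $D_a$ that it covers. When the search took $g'$, the lower
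endpoint of $\ell$ was unvisited, so the priority rule gives
$x_\ell\le x_{g'}\le\gamma$. Hence $(1-\gamma)x_\ell\le\gamma(1-x_\ell)$.
Summing over the gated uplinks gives $(1-\gamma)C\le\gamma R_a$. By the AM--GM
inequality,
\[
 \mu\le\sqrt{(1-\gamma)C}\le\sqrt{\gamma R_a}\le\gamma+\tfrac14R_a
 =x_g+\tfrac14R_a.
\]
This handles the first term. For the second, \eqref{eq:fund} gives
$\mu\le1-x_g\le x(\Up(g))-1$.
\end{proof}

\begin{remark}[a six-vertex example]
The $4/3$ gap instance of~\cite{BDS} has light edges $v_1v_2$, $v_3v_4$,
$v_5v_6$ and heavy triangles $v_1v_4v_5$ and $v_2v_3v_6$, with value $1/2$ on
each heavy edge. As in~\cite[Section~4.1]{AM}, let the search follow the path
$v_1v_2\cdots v_6$. The credits along this path are $0,\frac12,1,\frac12,0$.
Here $x(E)=6$ and $p=x(\Up)=2$, so both parts of Lemma~\ref{lem:packing} hold
with equality. At the root, $x(\Up_r)=1$ and
$w(D_r)+\eps_r+\frac14R_r=\frac14$, so Lemma~\ref{lem:local} does need an extra
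term there.
\end{remark}

\section{Proof of the main theorem}\label{sec:main}

Feasibility and running time were settled in Section~\ref{sec:algorithm}. The
sets $\Up_a$ partition $\Up$, and the sets $D_a$ partition $T$. Summing
Lemma~\ref{lem:local} over all vertices and using \eqref{eq:degrees}, we get
\[
 x(\Up)-w(T)\le2c^*-n+1+\tfrac14\bigl(|\Up|-x(\Up)\bigr).
\]
By Lemma~\ref{lem:packing}, the left side is at least $3p-x(E)$. By
Lemmas~\ref{lem:support} and~\ref{lem:packing}, $|\Up|-x(\Up)\le x(E)-1-p$.
Therefore
\[
 3p-x(E)\le2c^*-n+1+\tfrac14\bigl(x(E)-1-p\bigr).
\]
Multiplying by four and substituting $x(E)=c^*+m$ gives
\[
 13p\le13c^*+5m-4n+3=13c^*-3(n-m-1)-(n-2m).
\]
Now $n\ge2m$ because $M$ is a matching, and $n-m\le c^*$ by \eqref{eq:degrees}.
So \eqref{eq:alg} yields
\[
 \ALG=(n-m-1)+p\le c^*+\frac{10}{13}(n-m-1)
 \le\frac{23}{13}\,c^*-\frac{10}{13}.
\]
The last expression is smaller than $\frac{59}{33}c^*-\frac{25}{33}$ by
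$(8c^*+5)/429$, and Theorem~\ref{thm:main} follows.\qed

\section{Discussion}\label{sec:discussion}

\paragraph{What the proof uses.}
Extremality enters only through Lemma~\ref{lem:support}, and the priority among
heavy edges enters only through \eqref{eq:gated}. Optimality is needed only to
identify $c(x)$ with the LP value. Letting the last step of the algorithm use
edges outside the support cannot raise the cost, so the bound holds for that
variant too.

\paragraph{Forest augmentation.}
Alimi and M\"omke~\cite[Corollary~9.2]{AM} also treat instances in which the
free edges form a forest with $k$ components and the cut LP has value $k$. Their
reduction uses the MAP guarantee as a black box. With Theorem~\ref{thm:main}, it
gives a solution of cost at most $(23k-10)/13$.

\paragraph{The remaining gap.}
The integrality gap for MAP and the worst LP-relative ratio of the algorithm
both lie between $4/3$ and $23/13$. We chose the estimates above for brevity and
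do not claim that $23/13$ is tight.

\appendix
\section{Proof of the laminar basis lemma}\label{app:laminar}

This is the standard uncrossing argument~\cite{CFN,Jain,LRS}. Write
$v(S):=\chi_F(\delta(S))$, and let $\mathcal T$ be the family of tight subsets
of $V\setminus\{r\}$. Every tight cut has a side in $\mathcal T$. The vectors
$v(S)$, $S\in\mathcal T$, span $\mathbb R^F$. Otherwise some nonzero vector $d$
supported on $F$ would be orthogonal to all tight cuts, and both points
$x\pm\eta d$ would be feasible for small $\eta>0$, although $x$ is extreme.

Let $\Lam'$ be an inclusion-maximal laminar subfamily of $\mathcal T$, and let
$W$ be the span of its vectors. It suffices to show that $W=\mathbb R^F$, since
$\Lam$ can then be taken to be a subfamily of $\Lam'$ whose vectors form a
basis. Say that two sets \emph{cross} if they are neither disjoint nor nested.
Suppose that $v(S)\notin W$ for some $S\in\mathcal T$, and choose such an $S$
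crossing as few members of $\Lam'$ as possible. By maximality, $S$ crosses some
$A\in\Lam'$. If $E'$ is the set of edges between $S\setminus A$ and
$A\setminus S$, then
\[
 \chi(\delta(S))+\chi(\delta(A))
 =\chi(\delta(S\cap A))+\chi(\delta(S\cup A))+2\chi(E').
\]
Both $S\cap A$ and $S\cup A$ are nonempty and miss $r$. Taking the inner product
with $x$ therefore shows that both are tight and that $x(E')=0$. Hence
$v(S)+v(A)=v(S\cap A)+v(S\cup A)$, and one of the two vectors on the right lies
outside $W$.

Neither $S\cap A$ nor $S\cup A$ crosses $A$. To contradict the choice of $S$, it
remains to check that any $B\in\Lam'$ crossing one of these sets also crosses
$S$.
\begin{itemize}
\item Suppose that $B$ crosses $S\cap A$. Then $B$ meets both $S$ and $A$ and
contains neither. By laminarity $B\subseteq A$, and so $B\not\subseteq S$.
\item Suppose that $B$ crosses $S\cup A$. Then $B$ lies in neither $S$ nor $A$,
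so $B\supseteq A$ or $B\cap A=\emptyset$. In the first case $B$ contains
$S\cap A$ but not $S\cup A$. In the second case $B$ meets $S\cup A$ but misses
$S\cap A$. Either way, $B$ meets $S$ without containing it.
\end{itemize}
Thus $B$ crosses $S$, which completes the proof of
Lemma~\ref{lem:laminar}.\qed

\end{document}
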